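\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\a{\alpha}
\def\J{{\cal J}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}

\begin{document}

\title{The random cluster model \\ and \\ a sharp free energy bound at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The free energy of the triangular random cluster model is known on its critical surface, where it was obtained by Baxter, Temperley and Ashley and evaluated by Chen and Wu. We extend their expression to an explicit function $U$ of three arbitrary ferromagnetic couplings, and prove that $U$ is an upper bound on the free energy for $q=4\cos^2(\pi/n)$, $n\ge4$, and for all real $q\ge4$. This includes every Potts model. The bound is attained on the whole critical surface and, for $q=2$, at all temperatures. It comes from an inequality valid for arbitrary inhomogeneous couplings on isoradial graphs. For those $q$ which do not exceed $4$ we also prove that the critical expression is a lower bound at all temperatures, and we estimate the gap between the two bounds. For $1<q<2$ the upper bound is shown to be false.
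\end{abstract}

\section{Introduction}

Exact results in lattice statistics usually come with a constraint on the couplings. The Ising model is solved at all temperatures \cite{ons,hou}, but the ferromagnetic Potts model and its random cluster extension \cite{fk} are solved only at criticality. For the triangular lattice Baxter, Temperley and Ashley \cite{bta} expressed the critical free energy as a sum of three single integrals. Chen and Wu \cite{cw} evaluated these for $0<q<4$. By comparing the case $q=2$ with the Ising solution, they also found a closed form for a well-known double integral.

Much less is known away from the critical surface. The inversion relation \cite{strog,baxinv} remains valid there, and its consequences for the Potts model were explored in \cite{jm,mr}, but it has not produced a solution. General inequalities, such as the Bethe lower bound \cite{ruozzi} and the clique upper bound \cite{sssz}, hold at all temperatures but make no use of the geometry of the lattice.

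Here we show that a suitable solution of the inversion relation is a rigorous upper bound, although the model is not integrable. The admissible values of $q$ are
\be
\J=\{4\cos^2(\pi/n):\ n=4,5,6,\dots\}\cup[4,\infty),
\ee
a set containing all integers $q\ge2$. Define $c_k$, $k\in\mathbb Z$, by $c_0=0$, $c_1=1$ and $c_{k+1}+c_{k-1}=(q-2)c_k$. For $0<p<p_c$ let
\be
T_p(z)=\frac{\sum_{k\in\mathbb Z}c_k\,p^{k^2-kz}}{\sum_{k\in\mathbb Z}c_{1-k}\,p^{k^2-kz}}. \label{Tp}
\ee
The number $p_c$, equal to $1$ for $q\le4$, and the elementary function $T_{p_c}$ are given in Section 2. Put
\be
\Phi_p(\tau)=\frac{\sin\pi\tau}{4}\int_{-\infty}^{\infty}
\frac{\ln\big[1+(q-1)|T_p(iy)|^2\big]}{\cosh\pi y-\cos\pi\tau}\,dy. \label{Phi}
\ee
Let $f$ be the per-site free energy of the triangular lattice with couplings $K_1,K_2,K_3>0$, and let $t_\a=(e^{K_\a}-1)/(e^{K_\a}+q-1)$. Our main result is the following.

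\medskip\noindent
{\bf Theorem 1.} {\it Let $q\in\J$. There are $0<p\le p_c$ and $\tau_\a>0$ with $\tau_1+\tau_2+\tau_3=1$ such that either $t_\a=T_p(\tau_\a)$ for all $\a$, or $e^{-K_\a}=T_p(1-\tau_\a)$ for all $\a$. In these two cases put, respectively,
\be
U=\ln q+\sum_{\a=1}^3\big[\Phi_p(\tau_\a)-\ln(1-t_\a)\big],\qquad
U=\sum_{\a=1}^3\big[K_\a+\Phi_p(1-\tau_\a)\big]. \label{U}
\ee
Then

{\rm (i)} $f\le U$ for all couplings;

{\rm (ii)} the critical surface is $p=p_c$, and $f=U$ there;

{\rm (iii)} if $q=2$, then $f=U$ for all couplings.}

\medskip
Thus one formula contains both of the exact solutions used in \cite{cw}, and bounds the free energy in the unsolved cases. The new statement is (i). Parts (ii) and (iii) identify $U$ with known solutions and so show that it is sharp. Theorem 2 extends (i) to finite graphs with arbitrary couplings, and Theorem 3 adds a lower bound.

The proof combines two classical tools. One is complex interpolation, in the form where norms are prescribed around a circle \cite{hir,ccrsw}. The other is Jones's positivity theorem \cite{jones} for the Temperley--Lieb algebra \cite{tl}. The proof of (i) uses neither the Bethe ansatz nor the star-triangle relation.

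\section{The random cluster model}

For a finite graph $G=(V,E)$ with complex edge weights $(a_e,b_e)$ let
\be
Z_G=\sum_{A\subset E}q^{c(A)}\prod_{e\in A}b_e\prod_{e\notin A}a_e, \label{Z}
\ee
where $c(A)$ is the number of components of $(V,A)$. For integer $q$ this is the Potts sum with edge weight $a_e+b_e\delta(\sigma,\sigma')$. The model with couplings $K_e$ has $(a_e,b_e)=(1,e^{K_e}-1)$, and $f$ is the limit of $|V|^{-1}\ln Z_G$ over large parallelograms. We use the high- and low-temperature variables
\be
t=\frac{e^K-1}{e^K+q-1},\qquad s=e^{-K},
\ee
for which
\be
(1,e^K-1)=\frac{(1-t,\;qt)}{1-t}=\frac{(s,\;1-s)}{s}. \label{norms}
\ee

Write $\sqrt q=2\cos\phi$ for $q<4$ and $\sqrt q=2\cosh\phi$ for $q>4$. Let $[z]$ stand for $\sin\phi z$, $z$ or $\sinh\phi z$ according as $q<4$, $q=4$ or $q>4$. Set $p_c=1$ for $q\le4$ and $p_c=e^{-2\phi}$ for $q>4$, and put
\be
T_{p_c}(z)=[z]/[2-z].
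\ee
Each $K>0$ determines a number $u\in(0,1)$ through
\be
x=\frac{e^K-1}{\sqrt q}=\frac{[u]}{[1-u]},\qquad\mbox{so that}\quad
t=T_{p_c}(u),\quad s=T_{p_c}(1-u).
\ee
The variable $v$ of \cite{cw} is $\phi(1-u)$, and the critical surface is
\be
\epsilon\equiv u_1+u_2+u_3-1=0 .
\ee
Define
\be
\psi(z)=\begin{cases}
\displaystyle\int_0^\infty\frac{\sinh(\pi-\phi)y\,\sinh2\phi zy}{y\sinh\pi y\,\cosh\phi y}\,dy, & q<4,\\[3mm]
\displaystyle\int_0^\infty\frac{e^{-y}\sinh2zy}{y\cosh y}\,dy, & q=4,\\[3mm]
\displaystyle\phi z+\sum_{n\ge1}\frac{e^{-n\phi}\sinh2n\phi z}{n\cosh n\phi}, & q>4,
\end{cases}
\ee
and, for arbitrary couplings,
\be
f_0=\tfrac12\ln q+\psi(u_1)+\psi(u_2)+\psi(u_3). \label{f0}
\ee

We shall quote two results. The first is the formula of \cite{bta}:
\be
f=f_0\quad\mbox{when }\epsilon=0. \label{BTA}
\ee
(For a rigorous derivation of the six-vertex free energy behind it, see \cite{dkkmt}.) It enters only Theorem 1(ii) and Theorem 3.

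The second is Jones's theorem \cite{jones}. For $q\in\J$ there are orthogonal projections $P_1,P_2,\dots$ on a Hilbert space such that
\be
P_iP_{i\pm1}P_i=P_i/q,\qquad P_iP_j=P_jP_i\quad(|i-j|\ge2), \label{TL}
\ee
and $P_1P_3\cdots P_{2N-1}\ne0$ for every $N$.

\section{The free energy bound}

We first describe the function $\Phi_p$ geometrically. Put $r=q-2$, and let $h_0=(1-r^2/4)^{1/2}$ for $q<4$ and $h_0=0$ otherwise. For $h\ge h_0$ consider the circular arc
\be
\Gamma_h=\{0\}\cup\big\{(-r/2+iy)^{-1}:\ y\in\mathbb R,\ |y|\ge h\big\}.
\ee
On it $t+\bar t+r|t|^2=0$, whence
\be
|1-t|^2=|1+(q-1)t|^2=1+(q-1)|t|^2,\qquad t\in\Gamma_h. \label{slit}
\ee
Let $\Omega_h$ be the component of $\{|t|<1\}\setminus\Gamma_h$ containing $(0,1)$. Define bounded harmonic functions $\omega_h$ and $g_h$ on $\Omega_h$ by
\be
\omega_h=1,\ g_h=0\ \mbox{ on }|t|=1;\qquad
\omega_h=0,\ g_h=\ln|1-t|\ \mbox{ on }\Gamma_h. \label{dirichlet}
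\ee

For $h>h_0$, $\Omega_h$ is a slit disc. There is a conformal map of an annulus $1<|\xi|<1/p$ onto $\Omega_h$ which commutes with conjugation, takes the outer circle to $|t|=1$, and takes $(1,1/p)$ onto $(0,1)$. By Lemma 3.2 below, this map is $T_p(z)$ with $\xi=p^{-z}$.

As $h$ decreases from $\infty$ to $h_0$, the parameter $p$ increases from $0$ to $p_c$. In the limit the slit reaches the unit circle if $q\le4$, and closes into a circle if $q>4$. The function $T_{p_c}$ is a M\"obius function of $e^{2i\phi z}$, $z$ or $e^{2\phi z}$, and it maps the strip $0<\re z<1$ onto $\Omega_{h_0}$.

In all cases $T_p$ is continuous on the closed strip. It takes the line $\re z=0$ into $\Gamma_h$ and the line $\re z=1$ into the unit circle. The Poisson kernel of the strip for its left side is
\be
Q(\tau,y)=\frac{\sin\pi\tau}{2(\cosh\pi y-\cos\pi\tau)},
\ee
so (\ref{slit}) and (\ref{dirichlet}) give
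\be
\omega_h(T_p(z))=\re z,\qquad g_h(T_p(\tau))=\Phi_p(\tau). \label{pull}
\ee

For fixed $t\in(0,1)$, the harmonic measure $\omega_h(t)$ increases strictly and continuously to $1$ as the slit shrinks. Also $\omega_{h_0}(t)=u$ and $\omega_{h_0}(s)=1-u$. We may therefore define, for $K>0$ and $0<\tau<1$,
\be
\Psi(K,\tau)=\begin{cases}
g_h(t)-\ln(1-t),\quad\mbox{where }\omega_h(t)=\tau, & \tau\ge u,\\
g_h(s)+K-\tau\ln q,\quad\mbox{where }\omega_h(s)=1-\tau, & \tau\le u.
\end{cases} \label{Psi}
\ee
The two lines agree at $\tau=u$ by Lemma 3.3.

\medskip
A {\it layering} of an infinite graph is a partition of its vertices into oriented paths $L_i$, $i\in\mathbb Z$, with two properties. Every edge not on a path, called a {\it rung}, joins two consecutive paths. No two rungs between $L_i$ and $L_{i+1}$ have their ends in strictly opposite orders on these paths.

\medskip\noindent
{\bf Theorem 2.} {\it Let $q\in\J$. Suppose an infinite graph has a random layering in which each edge $e$ lies on a path with probability $\tau_e\in(0,1)$. Then for every finite subgraph $G=(V,E)$ and all couplings $K_e>0$,}
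\be
\ln Z_G\le|V|\ln q+\sum_{e\in E}\Psi(K_e,\tau_e). \label{main}
\ee

\noindent
{\it Proof.} The set of edges of $G$ lying on paths takes finitely many values. Divide the unit circle into arcs, one for each value, with normalized lengths equal to the probabilities. Let $\chi_e=1$ on the arcs for which $e$ lies on a path, and $\chi_e=0$ on the others. For $|\zeta|<1$ put
\be
z_e(\zeta)=\frac1{2\pi}\int_0^{2\pi}\frac{e^{i\theta}+\zeta}{e^{i\theta}-\zeta}\,\chi_e(e^{i\theta})\,d\theta.
\ee
Then $z_e(0)=\tau_e$ and $0<\re z_e<1$. Except at the ends of the arcs, $z_e$ extends continuously to the circle, where $\re z_e=\chi_e$.

We now make the weights depend on $\zeta$. For each edge take the value of $h$ in (\ref{Psi}) and the corresponding $p$. If $\tau_e\ge u_e$, set
\[
t_e=T_p(z_e),\qquad(a_e,b_e)=(1-t_e,\,qt_e),\qquad H_e=g_h(t_e).
\]
If $\tau_e<u_e$, set
\[
s_e=T_p(1-z_e),\qquad(a_e,b_e)=(s_e,\,1-s_e),\qquad H_e=g_h(s_e)-\re z_e\,\ln q.
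\]
The weights are bounded and holomorphic in $\zeta$, and $H_e$ is bounded and harmonic.

Lemma 3.1 below bounds $|Z_G|$ by $q^{|V|}\prod_eN_e$, where
\be
N_e=\begin{cases}\max(|a_e+b_e/q|,\,|b_e/q|), & e\mbox{ on a path},\\
\max(|a_e|,\,|a_e+b_e|), & e\mbox{ a rung}.\end{cases} \label{Ne}
\ee
Take $\zeta$ inside one of the arcs, and use a layering belonging to that arc. By (\ref{slit}) the four possibilities are
\[
\begin{array}{lll}
\tau_e\ge u_e,\ \chi_e=1: & |t_e|=1, & N_e=1;\\
\tau_e\ge u_e,\ \chi_e=0: & t_e\in\Gamma_h, & N_e=|1-t_e|;\\
\tau_e<u_e,\ \chi_e=1: & s_e\in\Gamma_h, & N_e=|1-s_e|/q;\\
\tau_e<u_e,\ \chi_e=0: & |s_e|=1, & N_e=1.
\end{array}
\]
In each of them $N_e=e^{H_e}$, by (\ref{dirichlet}).

The function $\ln|Z_G|-\sum_eH_e$ is subharmonic and bounded above in the disc. We have shown that it is at most $|V|\ln q$ on the circle, apart from finitely many points. By the maximum principle the same holds at $\zeta=0$. There $t_e$ or $s_e$ has its physical value, and (\ref{norms}) gives (\ref{main}). Q.E.D.

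\medskip
Theorem 2 applies to every isoradial graph whose rhombus angles are bounded away from $0$ and $\pi$. There $\tau_e=\theta_e/\pi$, where $\theta_e$ is the angle of the rhombus of $e$ at an endpoint of $e$. To see this, choose a direction uniformly at random. Select $e$ if this direction points into its rhombus from one of the endpoints of $e$, which has probability $\theta_e/\pi$.

Each vertex then has exactly one forward and one backward selected edge. The selected edges therefore form disjoint graphs of Lipschitz functions over the chosen axis. In the same way the duals of the other edges form infinite dual paths, which do not cross the primal paths. Hence no rung has both ends on one path, and planarity gives a layering.

\medskip
{\it Proof of Theorem 1(i) and (ii).} The lines of the triangular lattice in direction $\a$ form a layering. Choose it with probability $\tau_\a$. For any positive $\tau_\a$ with sum $1$, Theorem 2 gives
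\be
f\le\ln q+\sum_\a\Psi(K_\a,\tau_\a). \label{tri}
\ee
If $\epsilon\le0$, there is a unique $h\ge h_0$ with $\sum_\a\omega_h(t_\a)=1$, and we take $\tau_\a=\omega_h(t_\a)$. If $\epsilon\ge0$, there is a unique $h\ge h_0$ with $\sum_\a\omega_h(s_\a)=2$, and we take $\tau_\a=1-\omega_h(s_\a)$. By (\ref{pull}) this gives the parametrization in Theorem 1, and the right side of (\ref{tri}) is $U$.

Finally, $h=h_0$ exactly when $\epsilon=0$. In that case $\tau_\a=u_\a$, so $U=f_0$ by Lemma 3.3, and $U=f$ by (\ref{BTA}). Q.E.D.

\medskip
It remains to establish the three lemmas.

\medskip\noindent
{\it Lemma 3.1. Let $q\in\J$, and let $G$ be a finite subgraph of a layered graph. For all complex weights, $|Z_G|\le q^{|V|}\prod_eN_e$, with $N_e$ given by (\ref{Ne}).}

\medskip\noindent
{\it Proof.} Adding isolated vertices, or edges of weight $(1,0)$, does not affect the inequality. We may thus assume that $G$ consists of finite paths $L_1,\dots,L_N$ and rungs.

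List the edges so that those of each path occur in order, and each rung comes after the path edges entering its two ends and before those leaving them. Such a list exists by induction on $N$. The rungs between $L_{N-1}$ and $L_N$ can be ordered compatibly with both paths. Insert them in this order into the list for the first $N-1$ paths, and then insert the edges of $L_N$ among them.

Assign the operator $b_e/q+a_eP_{2i-1}$ to an edge of $L_i$, and the operator $a_e+b_eP_{2i}$ to a rung between $L_i$ and $L_{i+1}$. Let $X$ be their product in the listed order, and let $\Pi=P_1P_3\cdots P_{2N-1}$. We claim that
\be
\Pi X\Pi=q^{-|V|}Z_G\,\Pi. \label{PXP}
\ee
In the diagram calculus of (\ref{TL}), each word placed between two factors $\Pi$ reduces to $\Pi$ times a fixed power of $\sqrt q$. So $\Pi X\Pi=c\,\Pi$, where $c$ is a Laurent polynomial in $\sqrt q$ that does not depend on the representation.

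For integer $q\ge2$, represent (\ref{TL}) on functions of $N$ Potts spins \cite{tl}. Here $P_{2i-1}$ averages over $\sigma_i$, and $P_{2i}$ multiplies by $\delta(\sigma_i,\sigma_{i+1})$. Then $\Pi$ projects on the constants, and $X$ is the product of the single-edge transfer matrices, with a factor $1/q$ for each path edge. Hence $c=q^{-|V|}Z_G$ for infinitely many $q$, and so identically.

Now use (\ref{PXP}) in Jones's representation. There $\Pi$ is a nonzero orthogonal projection, and the operator assigned to $e$ has norm at most $N_e$. Q.E.D.

\medskip\noindent
{\it Lemma 3.2. For $h>h_0$ the conformal map $T(\xi)$ of the annulus onto $\Omega_h$ equals $A/B$, where $A=\sum c_kp^{k^2}\xi^k$ and $B=\sum c_{1-k}p^{k^2}\xi^k$.}

\medskip\noindent
{\it Proof.} The recurrence for $c_k$, the relation $c_{-k}=-c_k$, and the substitution $k\to1-k$ give
\begin{gather*}
A(1/\xi)=-A(\xi),\qquad B(1/\xi)=B(\xi)+rA(\xi),\\
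A(p^{-2}/\xi)=B(\xi)/(p\xi),\qquad B(p^{-2}/\xi)=A(\xi)/(p\xi).
\end{gather*}
We have $\bar T=-T/(1+rT)$ on the inner circle and $\bar T=1/T$ on the outer one. By reflection $T$ is analytic across both circles. The function $W=A-TB$ then satisfies
\be
W=-(1+rT)\,\overline W\ \ (|\xi|=1),\qquad W=-p\xi T\,\overline W\ \ (|\xi|=1/p). \label{W}
\ee

On the outer circle $\xi T$ has winding number $2$. On the inner circle $1+rT$ is unimodular and has winding number $0$, because $\Gamma_h$ is an arc. Suppose $W\not\equiv0$. By the argument principle, the number of its interior zeros plus half the number of its boundary zeros is $1$. But $W$ is real on the real axis, while $T(\pm1)=0$ and $T(\pm1/p)=\pm1$. So (\ref{W}) forces four boundary zeros, at $\pm1$ and $\pm1/p$. Hence $W\equiv0$. Q.E.D.

\medskip\noindent
{\it Lemma 3.3. At $\tau=u$ both lines of (\ref{Psi}) equal $\psi(u)-\frac12u\ln q$.}

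\medskip\noindent
{\it Proof.} The function $\psi$ is holomorphic for $|\re z|<1$ and imaginary on the imaginary axis. Its real part is bounded for $|\re z|\le\frac12$. It also satisfies
\be
\psi(z)-\psi(1-z)=\ln\frac{[z]}{[1-z]}. \label{cross}
\ee
Indeed, the hyperbolic cosine in the denominator cancels in the difference. For $q<4$ one then uses
\[
\int_0^\infty\frac{\cosh cy-1}{y\sinh\pi y}\,dy=-\ln\cos\frac c2,\qquad|c|<\pi.
\]
For $q=4$ one uses Frullani's integral, and for $q>4$ the logarithmic series.

Let $T=T_{p_c}$, so that $1-T=\sqrt q\,[1-z]/[2-z]$. By (\ref{cross}),
\[
\psi(z)+\ln(1-T)-\tfrac12z\ln q=\psi(1-z)+\ln T+\tfrac12(1-z)\ln q.
\]
The left side shows that the real part is bounded for $0\le\re z\le\frac12$ and equals $\ln|1-T|$ at $\re z=0$. The right side shows that it is bounded for $\frac12\le\re z\le1$ and vanishes at $\re z=1$. The real part is therefore $g_{h_0}(T(z))$.

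Taking $z=u$ gives the first line of (\ref{Psi}). Taking $z=1-u$, and using (\ref{cross}) with $e^K(1-s)=\sqrt q\,x$, gives the second. Q.E.D.

\section{Special cases}

{\it The case $q=2$.} We prove Theorem 1(iii), beginning with the square lattice. Here $\Gamma_h=[-i/h,i/h]$, and we may assume $h>h_0=1$. The variable $S=2t/(1-t^2)=\sinh K$ maps $\Omega_h$ onto the plane cut along $[-ik,ik]$ and along the imaginary half-lines $|\im S|\ge1$, where $k=2h/(1+h^2)$. The Schwarz--Christoffel integral $\int_0^S[(1+w^2)(k^2+w^2)]^{-1/2}dw$ shows that $t=T_p(z)$ corresponds to
\be
S(z)=k\,{\rm sc}(\Lambda z,k'),\qquad S(z)S(1-z)=k. \label{sc}
\ee
Here $k'=\sqrt{1-k^2}$, and $\Lambda$ is the complete elliptic integral of modulus $k'$.

Onsager's free energy \cite{ons} is $\ln2-\ln(1-t_1)-\ln(1-t_2)+\frac12\langle\ln{\cal P}\rangle$, where
\[
{\cal P}=(1+t_1^2)(1+t_2^2)-2t_1(1-t_2^2)\gamma_1-2t_2(1-t_1^2)\gamma_2,
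\]
$\gamma_j=\cos\theta_j$, and the brackets average over $\theta_1,\theta_2$. Put $t_1=T_p(z)$ and $t_2=T_p(1-z)$. If ${\cal P}=0$, then $X=S(z)^2$ satisfies
\[
(1-\gamma_1^2)X^2+(1+k^2-2k\gamma_1\gamma_2)X+k^2(1-\gamma_2^2)=0.
\]
The left side is nonnegative at $X=0$. It equals $-k^2(k\gamma_1-\gamma_2)^2$ at $X=-k^2$, and $-(\gamma_1-k\gamma_2)^2$ at $X=-1$. So its roots lie in $[-k^2,0]\cup(-\infty,-1]$, which corresponds to the cuts.

It follows that $\langle\ln|{\cal P}|\rangle$ is harmonic for $0<\re z<1$. It is periodic in $\im z$, and it is continuous up to the boundary because a Mahler measure is continuous in the coefficients \cite{boyd}. On $\re z=0$ we have $t_1=iy$ and $|t_2|=1$, and
\[
{\cal P}=2t_2(1+y^2)(\lambda-\gamma_2),\qquad
\lambda=\frac{(1-y^2)\re t_2-2y\gamma_1\im t_2}{1+y^2}\in[-1,1].
\]
Averaging over $\theta_2$ gives $\frac12\langle\ln|{\cal P}|\rangle=\ln|1-t_1|$. By symmetry the value on $\re z=1$ is $\ln|1-t_2|$. Hence $\frac12\langle\ln|{\cal P}|\rangle=g_h(t_1)+g_h(t_2)$. The bound of Theorem 2 is thus attained, per site, on the square lattice with $t_1=T_p(\tau)$ and $t_2=T_p(1-\tau)$.

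Now let $\tau_1+\tau_2+\tau_3=1$, and consider five lattices. These are the triangular lattice with parameters $\tau_\a$, the honeycomb lattice with parameters $1-\tau_\a$, and the three square lattices with parameters $(\tau_\a,1-\tau_\a)$. All are isoradial, with angles $\pi$ times these parameters. By (\ref{sc}) all carry Baxter's $Z$-invariant couplings with the same modulus.

For such couplings the free energy per cell is a constant times the number of vertices, plus a sum over edges of a function of the angle \cite{bax78,bdr}. Our bound has the same form. Its excess $\Delta\ge0$ over the free energy per cell therefore satisfies
\[
\Delta_{\rm tri}+\Delta_{\rm hc}=\sum_\a\Delta_{{\rm sq},\a}=0,
\]
so both terms on the left vanish. The equality $\Delta_{\rm tri}=0$ is (iii) for $\epsilon<0$. By duality, which replaces $s$ on the triangular lattice by $t$ on the honeycomb lattice, $\Delta_{\rm hc}=0$ is (iii) for $\epsilon>0$. The case $\epsilon=0$ follows by continuity. Q.E.D.

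\medskip
{\it The case $q\le4$.} Here the critical expression (\ref{f0}) itself controls $f$ off the critical surface. Put
\be
\rho(\delta)=\begin{cases}\delta^2\ln(1/\delta), & q=2,\\
\delta^{\pi/(\pi-2\phi)}, & 2<q<4,\\
\delta/\ln^2\delta, & q=4.\end{cases}
\ee

\noindent
{\bf Theorem 3.} {\it Let $q\in\J$ and $q\le4$. For all positive couplings,
\be
f_0\le f\le U. \label{two}
\ee
Moreover, $U-f_0=O(\rho(|\epsilon|))$ as $\epsilon\to0$, uniformly for $(K_1,K_2,K_3)$ in compact subsets of $(0,\infty)^3$.}

\medskip\noindent
{\it Proof.} Put $D(u,\tau)=\Psi(K,\tau)-\psi(u)+\frac12\tau\ln q$, so that $U-f_0=\sum_\a D(u_\a,\tau_\a)$. The differences $\tau_\a-u_\a$ have a common sign and add up to $-\epsilon$. For the estimate it is thus enough to prove $|D|\le C\rho(\delta)$, where $\delta=|\tau-u|$.

Let $\hat g_h=g_h-\frac12(1-\omega_h)\ln q$. By Lemma 3.3, $D$ is the value of $\hat g_h-\hat g_{h_0}$ at $t$ if $\tau>u$, and at $s$ if $\tau<u$. We treat $\tau>u$. The other case follows on replacing $(u,\tau)$ by $(1-u,1-\tau)$.

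Use the coordinate $z$ given by $t=T_{p_c}(z)$. The unit disc becomes the strip $-w<\re z<1$, where $w=\pi/(2\phi)-1\ge1$, and $w=\infty$ for $q=4$. The slit becomes a segment $\{iy:|y|\le Y\}$, on which $\hat g_h$ equals
\[
d(y)=\ln\big|[1-iy]/[2-iy]\big|.
\]
The Poisson formula in $0<\re z<1$ gives
\[
D=\int_{|y|>Y}\big(\hat g_h(iy)-d(y)\big)Q(u,y)\,dy,\qquad
\delta=\int_{|y|>Y}\omega_h(iy)\,Q(u,y)\,dy.
\]
For $|y|\ge Y+1$, the open square of side $2$ centred at $iy$ lies in the domain and has one side on $\re z=1$. Hence $\omega_h(iy)\ge\frac14$. Since $Q(u,y)$ is comparable to $e^{-\pi|y|}$, we get
\be
e^{-\pi Y}\le C\delta,\qquad|D|\le Ce^{-\pi Y}M,\qquad M=\sup_{|y|>Y}|\hat g_h(iy)-d(y)|. \label{DM}
\ee
In particular $Y$ is large when $\delta$ is small. To estimate $M$ we use the Green function $\ell=-\ln|T_{p_c}|$ of the disc.

For $q=4$ we have $-\ell(iy)\le d(y)\le0$, so $-\ell\le\hat g_h\le0$ by the maximum principle. Thus $M\le\ell(iY)\le2/Y^2$, and (\ref{DM}) gives the claim.

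For $q<4$ we have
\[
d(y)=\frac12\ln\frac{\sin^2\phi+\sinh^2\phi y}{\sin^22\phi+\sinh^2\phi y},\qquad
\ell(iy)=\frac12\ln\Big(1+\frac{\sin^22\phi}{\sinh^2\phi y}\Big).
\]
Choose $\kappa$ so that $R(y)=d(y)-\kappa\ell(iy)$ is $O(e^{-4\phi|y|})$ at infinity. The function $R$ is integrable at $0$. Let $F=\hat g_h-\kappa\ell$, and let $M'$ be the supremum of $|F|$ on $|\im z|\ge Y-1$.

In each of the strips $0<\re z<1$ and $-w<\re z<0$, $F$ is the Poisson integral of its values on the imaginary axis. Both kernels decay at least like $e^{-\mu|y|}$, where $\mu=\pi/w$. For $q>2$ we have $\mu<4\phi$. Consider a point with $|\im z|=Y-1$. The slit, where $F=R$, contributes at most $Ce^{-\mu Y}$ to $|F(z)|$. The rest of the axis is at vertical distance at least $1$, so it contributes at most $\vartheta M'$, with $\vartheta<1$ independent of $z$ and $Y$.

The maximum principle in $|\im z|>Y-1$ now gives $M'\le Ce^{-\mu Y}+\vartheta M'$. Hence $M\le Ce^{-\mu Y}$, and (\ref{DM}) gives $|D|\le C\delta^{1+1/w}=C\rho(\delta)$. For $q=2$ we have $\mu=4\phi=\pi$. The contribution of the slit then gains a factor $Y$, which produces the logarithm in $\rho$.

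It remains to prove $f\ge f_0$. Use the coordinates $\beta_\a=\ln x_\a$, in which $f$ is convex. At a critical point $f=f_0$, and nearby $f\le U=f_0+o(|\epsilon|)$. Since $f_0$ is smooth, $f$ is differentiable at that point and $\nabla f=\nabla f_0$ there.

The derivative $\partial\ln Z_G/\partial\beta_1$ is the mean number of occupied edges in direction $1$. By the FKG inequality \cite{grim} it is nondecreasing in $\beta_2$ and $\beta_3$. The same is then true of the right derivative $\partial_1^+f$. If $\epsilon>0$, we can lower $u_2$ and $u_3$ at fixed $u_1$ until $\epsilon=0$, and this does not change $\partial_1f_0$. So $\partial_1^+(f-f_0)\ge0$ wherever $\epsilon>0$. In the same way $\partial_1^+(f-f_0)\le0$ wherever $\epsilon<0$. Both statements hold in the other two directions as well.

Any point with $\epsilon>0$ is reached from the critical surface by increasing coordinates one at a time. Any point with $\epsilon<0$ is reached by decreasing one coordinate. Along these paths $f-f_0$ starts at $0$ and does not decrease. Q.E.D.

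\medskip
For the three-state Potts model, in the variables of \cite{cw}, Theorem 3 reads
\be
0\le f-f_0\le C\,|v_1+v_2+v_3-\pi/3|^{3/2}.
\ee
The proof also shows that there is no latent heat, which was known by different methods \cite{dst,dlm}. The exponent $3/2$ is that of our estimate of the gap. The true singular part should have exponent $5/3$, and the corresponding specific-heat exponent for the isotropic square lattice is obtained in \cite{pei}. The content of (\ref{two}) is different: both sides are explicit and hold at every temperature and anisotropy.

\medskip
{\it High temperatures.} Let $K_1=K_2=K_3$ be small, so that $\tau_\a=\frac13$. The construction of $U$ then makes sense for every $q>1$. Put $m=q-1$, $\sigma=p^{2/3}$ and $\theta=y\ln(1/p)$. From (\ref{Tp}),
\[
t=\sigma-\sigma^2-r\sigma^3+r\sigma^4+O(\sigma^5),
\]
and
\begin{align*}
\tfrac12\ln\big(1+m|T_p(iy)|^2\big)={}&mp^2(1-\cos2\theta)-mrp^3(\cos\theta-\cos3\theta)\\
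&+p^4\big(-\tfrac32m^2+C_1\cos2\theta+C_2\cos4\theta\big)+O(p^5),
\end{align*}
with constants $C_1,C_2$ that we do not need. Integration against $Q(\frac13,y)$ gives $\frac23$ for the constant term and $\sigma^{j/2}(1+O(\sigma^{2j}))$ for $\cos j\theta$. Therefore
\begin{align*}
3\Phi_p(\tfrac13)&=m\big[2\sigma^3-3\sigma^4-3r\sigma^5-3\sigma^6\big]+O(\sigma^7)\\
&=m\big[2t^3+3t^4+(6+3r)t^5+(11+9r)t^6\big]+O(t^7).
\end{align*}

Compare this with the convergent high-temperature expansion of $f$, in which subgraphs are weighted by their flow polynomials. Per site there are $2,3,6,15$ polygons with $3,4,5,6$ edges, each of weight $m$. There are $3$ and $12$ theta graphs with $5$ and $6$ edges, each of weight $mr$. There are also $8$ ordered pairs of triangles having an edge in common, coincident pairs included, which contribute $-4m^2t^6$. Thus
\[
f-\ln q+3\ln(1-t)=m\big[2t^3+3t^4+(6+3r)t^5+(11+8r)t^6\big]+O(t^7),
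\]
and
\be
U-f=(q-1)(q-2)\,t^6+O(t^7). \label{t6}
\ee
So $U$ is exact through order $t^5$, but it is not the exact free energy when $q>2$. For $1<q<2$ the inequality $f\le U$ fails, so some restriction on $q$ in Theorem 1 is necessary.

\section{Summary}

We have extended the critical free energy of \cite{bta,cw} to a function (\ref{U}) of all ferromagnetic couplings, and proved that it bounds the free energy from above for every $q\in\J$. The bound is attained on the critical surface and, for the Ising model, at all temperatures. It follows from the finite-volume inequality (\ref{main}), which allows arbitrary couplings on an isoradial graph. For $q\in\J$ with $q\le4$ the critical expression is in turn a lower bound, and the two bounds agree to better than first order at the critical surface.

Chen and Wu found that the form of the critical free energy depends on the arithmetic of $\pi/(2\phi)$. Arithmetic enters here too, through the positivity needed in Lemma 3.1. Below $q=4$ this confines our proof to $\pi/(2\phi)=n/2$, whereas the critical formula holds for all $q$. By (\ref{t6}) the upper bound cannot be extended to $1<q<2$. We do not know whether it holds for the remaining real values of $q$ between $2$ and $4$.

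\end{document}
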